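\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\dpos}{\mathbf{dp}}
\newcommand{\dqp}{\mathbf{dqp}}
\newcommand{\sqp}{\mathbf{sqp}}
\newcommand{\tqp}{\mathbf{tqp}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\h}{\mathcal{H}}

\begin{document}

\title{Pictures for quasi-posets, two points at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foissy, Malvenuto and Patras showed that double quasi-posets carry two Hopf algebra structures, one of which is self-dual for the pairing that counts pictures. We give a short proof. The Hopf axioms and the pairing identities follow together from a product formula over pairs of points, and non-degeneracy from the choice of a minimal element. The argument also determines the kernel of the pairing over any field.
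\end{abstract}

\maketitle

\section*{Introduction}

Pictures go back to James and Peel \cite{JP} and to Zelevinsky \cite{Z}, who showed that they compute scalar products of skew Schur functions. Their definition only requires two orders on each diagram. From this observation, Malvenuto and Reutenauer \cite{MR} built the Hopf algebra of double posets, on which counting pictures is a Hopf pairing. Foissy \cite{F1} proved that this pairing is non-degenerate exactly in characteristic zero.

To accommodate finite topologies and tableaux with repeated entries, Foissy, Malvenuto and Patras \cite{FMP} replaced orders by preorders. There are then two coproducts and two pairings, according to whether or not equivalent elements are taken into account. Their main result is that both coproducts define Hopf algebras, that both pairings are Hopf pairings, and that the first one is non-degenerate \cite[Theorem 10, Propositions 21 and 24, Corollary 25]{FMP}. We restate all of this as Theorem \ref{main}.

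The proof in \cite{FMP} follows the one for double posets and treats each property separately. Coassociativity is taken from \cite{FM} and adapted to the second coproduct. A picture defined on a product is shown to cut its target along an open set, and a gluing argument gives the converse. Non-degeneracy goes through two statistics, an analysis of their equality case, an order on isomorphism classes and a linear extension of that order.

Here we use the fact that being a picture is a condition on pairs of points, and we construct the coproduct from the pairing. Any symmetric weight which is a product over pairs, suitably normalized, yields a Hopf algebra with a Hopf pairing. The verification is a regrouping of factors in which neither open sets nor pictures occur. It covers both structures at once, and the remaining combinatorics is a table with eight entries. As for non-degeneracy, the picture condition becomes a partial order once the underlying set is fixed, so that a minimal element is all one needs. We obtain in this way the kernel over any field. The result shows that the non-degeneracy statements of \cite{FMP} need an assumption on the characteristic, as they do for double posets.

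The closest antecedent of our product formula is Foissy's deformation of the Hopf algebra of plane posets \cite{F2}, where the coproduct and the pairing are weighted by monomials counting pairs of points. Splitting a bijection defined on a product is the basic step of \cite{MR}. Testing against the structure with its two orders exchanged comes from \cite{F1}, and the underlying triangularity is of the kind familiar from Lov\'asz's homomorphism counts \cite{L}. Our treatment of internal products is close in spirit to the Hopf monoids of endomorphisms of Aguiar and Mahajan \cite{AM}. No result of these papers is used in the proofs.

Section \ref{defs} recalls the definitions and states the theorem. Sections \ref{hopf} and \ref{dual} contain its proof. Section \ref{int}, which is not needed for the theorem, recovers in the same notation the results of \cite{FMP} on internal products and blow ups.

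\vspace{0.5cm}
\textbf{Notations.} We work over a field $k$, and all ordered sets are finite. Preorders are denoted by $a,b,c,d$. We write $i\sim_a j$ when $i\leq_a j$ and $j\leq_a i$, and $i<_a j$ when only the first relation holds. The order $a^\circ$ is the one whose strict part is $<_a$. If $a$ is a preorder on $V$ and $f:V\to W$ is a bijection, $fa$ is the transported preorder on $W$. Sums over $f:V\to W$ always run over bijections.

We use the standard facts that a graded connected bialgebra is a Hopf algebra and that bialgebra morphisms preserve antipodes \cite[Section 1.4]{GR}. A symmetric bilinear form is a Hopf pairing if $\langle xy,z\rangle=\langle x\otimes y,\Delta(z)\rangle$ and $\langle 1,z\rangle=\varepsilon(z)$.

\section{Double quasi-posets and pictures}\label{defs}

The definitions of this section are those of \cite{FMP}.

\begin{defi}
A double quasi-poset is a pair $P=(a,b)$ of preorders on a finite set $V(P)$. It is a double poset if $a$ and $b$ are orders, special if $b$ is total, and trivial if $a$ is the equality relation. The four corresponding sets of isomorphism classes are $\dqp$, $\dpos$, $\sqp$ and $\tqp$. For $\X\subseteq\dqp$, we let $\h_\X$ be the vector space with basis $\X$, graded by cardinality.
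\end{defi}

The restriction $P_{|S}$ and the transport $fP$ are taken componentwise, and $Aut(P)$ is the group of the $f$ such that $fP=P$. We set
$$\iota(a,b)=(b,a),\qquad pos(a,b)=(a^\circ,b^\circ).$$
The product $PQ$ is the double quasi-poset on $V(P)\sqcup V(Q)$ which restricts to $P$ and $Q$, and in which any $s\in V(P)$ and $t\in V(Q)$ are incomparable for the first preorder and satisfy $s<t$ for the second. This product $m$ is associative, with the empty structure $1$ as its unit. Identifying a point with the unique structure on it, we may write
$$(PQ)_{|\{s,t\}}=st\qquad (s\in V(P),\ t\in V(Q)).$$
We call $\X$ \emph{hereditary} if it contains $1$ and is closed under products and restrictions. This is the case for $\dpos$, $\sqp$ and $\tqp$.

\begin{defi}
Let $R=(c,d)$ and $V(R)=S\sqcup T$. The set $T$ is open (resp. preopen) if there are no $s\in S$ and $t\in T$ with $t\leq_c s$ (resp. $t<_c s$). We set
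$$\Delta(R)=\sum_{T\ \mathrm{open}}R_{|S}\otimes R_{|T},\qquad
\Delta_<(R)=\sum_{T\ \mathrm{preopen}}R_{|S}\otimes R_{|T}.$$
\end{defi}

\begin{defi}
A prepicture from $P=(a,b)$ to $Q=(c,d)$ is a bijection $f:V(P)\to V(Q)$ such that, for all $i,j$,
$$i<_a j\Longrightarrow f(i)<_d f(j),\qquad f(i)<_c f(j)\Longrightarrow i<_b j.$$
It is a picture if both implications also hold with $\leq$ in place of $<$. The numbers of pictures and of prepictures define bilinear forms $\langle P,Q\rangle$ and $\langle P,Q\rangle_<$ on $\h_\dqp$.
\end{defi}

\begin{theo}\label{main}
\begin{enumerate}
\item The coproducts $\Delta$ and $\Delta_<$ each make $(\h_\dqp,m)$ a graded connected Hopf algebra. If $\X$ is hereditary, $\h_\X$ is a Hopf subalgebra of both. The map $pos$ is a projection of Hopf algebras from $(\h_\dqp,m,\Delta_<)$ onto $(\h_\dpos,m,\Delta)$.
\item The forms $\langle-,-\rangle$ and $\langle-,-\rangle_<$ are symmetric Hopf pairings for $\Delta$ and $\Delta_<$ respectively, and
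$$\langle x,y\rangle_<=\langle pos(x),pos(y)\rangle=\langle pos(x),pos(y)\rangle_<.$$
\item If $\iota(\X)=\X$, the kernel of the restriction of $\langle-,-\rangle$ to $\h_\X$ is spanned by the $P\in\X$ such that $\sharp Aut(P)=0$ in $k$.
\item Suppose that $k$ has characteristic zero. If $\X$ is hereditary and $\iota(\X)=\X$, for instance if $\X=\dqp$ or $\X=\dpos$, then $\langle-,-\rangle$ is non-degenerate on $\h_\X$ and $(\h_\X,m,\Delta)$ is self-dual. The kernel of $\langle-,-\rangle_<$ is $Ker(pos)$.
\end{enumerate}
\end{theo}

\textbf{Remark.} In \cite{FMP}, assertion (4) is stated over an arbitrary field. In characteristic $p$, however, the set with $p$ elements and two equality relations pairs to $0$ or $p!$ with every basis element, so it lies in the kernel of $\langle-,-\rangle$. Assertion (3) is the form of the result that holds over every field.

\section{Hopf algebra structures and pairings}\label{hopf}

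We first attach a Hopf algebra and a pairing to any weight that is determined by pairs of points, and then specialize to pictures.

\begin{defi}
A local weight assigns a scalar $w(P,Q)$ to any two double quasi-posets on the same set, in such a way that:
\begin{enumerate}
\item[(W1)] $w(P,Q)=w(Q,P)=w(fP,fQ)$ for every bijection $f$;
\item[(W2)] $w(P,Q)=\prod_e w(P_{|e},Q_{|e})$, where $e$ runs over the two-element subsets;
\item[(W3)] $w(st,st)=w(st,ts)=1$ for distinct points $s,t$.
\end{enumerate}
\end{defi}

Given $w$, and disjoint subsets $S,T$ of $V(R)$, we put
$$\chi_R(S,T)=\prod_{s\in S,\ t\in T}w(st,R_{|\{s,t\}}).$$
By (W1), the following formulas depend only on isomorphism classes:
$$\Delta_w(R)=\sum_{S\sqcup T=V(R)}\chi_R(S,T)\,R_{|S}\otimes R_{|T},\qquad
\langle P,R\rangle_w=\sum_{f:V(P)\to V(R)}w(fP,R).$$

\begin{prop}\label{local}
For every local weight $w$, $(\h_\dqp,m,\Delta_w)$ is a graded connected Hopf algebra, and $\langle-,-\rangle_w$ is a symmetric Hopf pairing on it.
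\end{prop}

\begin{proof}
Empty products are equal to $1$, so the coefficient of the empty structure is a counit $\varepsilon$, and $\langle 1,-\rangle_w=\varepsilon$. The form is symmetric because $w(fP,R)=w(f^{-1}R,P)$. Three identities remain.

\textit{Coassociativity.} Since $\chi_R$ turns disjoint unions into products in each argument, both iterated coproducts of $R$ are equal to
$$\sum_{S\sqcup T\sqcup U=V(R)}\chi_R(S,T)\chi_R(S,U)\chi_R(T,U)\,R_{|S}\otimes R_{|T}\otimes R_{|U}.$$

\textit{Multiplicativity.} A decomposition $V(PQ)=S\sqcup T$ amounts to decompositions $V(P)=S_1\sqcup T_1$ and $V(Q)=S_2\sqcup T_2$. We have $(PQ)_{|S}=P_{|S_1}Q_{|S_2}$, and likewise for $T$. On a pair with one point in each factor, $PQ$ restricts to $st$ or $ts$. Hence, by (W3),
$$\chi_{PQ}(S,T)=\chi_P(S_1,T_1)\,\chi_Q(S_2,T_2).$$
Summing gives $\Delta_w(PQ)=\Delta_w(P)\Delta_w(Q)$.

\textit{Pairing.} A bijection $f:V(PQ)\to V(R)$ amounts to a decomposition $V(R)=S\sqcup T$ and bijections $g:V(P)\to S$, $h:V(Q)\to T$. A two-element subset of $V(R)$ lies in $S$, lies in $T$, or meets both. Hence, by (W2),
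$$w(f(PQ),R)=w(gP,R_{|S})\,w(hQ,R_{|T})\,\chi_R(S,T).$$
Summing gives $\langle PQ,R\rangle_w=\langle P\otimes Q,\Delta_w(R)\rangle_w$.
\end{proof}

For preorders on the same set, write $a\preceq b$ if
$$i<_a j\Longrightarrow i<_b j\qquad\mbox{and}\qquad i\leq_a j\Longrightarrow i\leq_b j$$
for all $i,j$. This is a partial order, antisymmetry being given by the second implication. Let $\zeta(a,b)$ be $1$ if $a\preceq b$ and $0$ otherwise. For $P=(a,b)$ and $Q=(c,d)$ on the same set, put
$$\kappa(P,Q)=\zeta(a,d)\,\zeta(c,b),\qquad \kappa_<(P,Q)=\kappa(pos(P),pos(Q)).$$
By definition, a bijection $f$ is a picture from $P$ to $R$ exactly when $\kappa(fP,R)=1$, and a prepicture exactly when $\kappa_<(fP,R)=1$.

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Both $\kappa$ and $\kappa_<$ satisfy (W1). They satisfy (W2) because $\preceq$ is tested on two points at a time. Let $R=(c,d)$ be a structure on $\{s,t\}$. The first preorder of $st$ is the equality relation, which is $\preceq d$ for every $d$, and its second preorder is the chain $s<t$. So only $c$ matters, and we find:
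$$\begin{array}{|c|c|c|c|c|}
\hline &s,t\mbox{ incomparable for }c&s<_c t&s\sim_c t&t<_c s\\
\hline \kappa(st,R)&1&1&0&0\\
\hline \kappa_<(st,R)&1&1&1&0\\
\hline\end{array}$$
The first column gives (W3). The two rows say that, for $V(R)=S\sqcup T$ of any size, $\chi_R(S,T)$ is the indicator of ``$T$ is open'' for $\kappa$, and of ``$T$ is preopen'' for $\kappa_<$. Thus Proposition \ref{local} gives $\Delta$ and $\langle-,-\rangle$ for $w=\kappa$, and gives $\Delta_<$ and $\langle-,-\rangle_<$ for $w=\kappa_<$.

A hereditary family spans a graded connected subbialgebra, hence a Hopf subalgebra. The map $pos$ is idempotent with image $\h_\dpos$, it commutes with products and restrictions, and the preopen sets of $P$ are the open sets of $pos(P)$. It is therefore a projection of Hopf algebras. The formula in (2) follows from the definition of $\kappa_<$ and the idempotence of $pos$.
\end{proof}

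\textbf{Remark.} The semi-standard pictures of \cite{FMP} are defined by $i<_a j\Rightarrow f(i)\leq_d f(j)$ and $f(i)<_c f(j)\Rightarrow i\leq_b j$. Their indicator is also a local weight, with row $(1,1,1,0)$ in the table. Counting them therefore gives another symmetric Hopf pairing on $(\h_\dqp,m,\Delta_<)$.

\section{Self-duality}\label{dual}

On the double quasi-posets with a fixed underlying set, consider the product order
$$(a,b)\sqsubseteq(c,d)\quad\Longleftrightarrow\quad a\preceq c\ \mbox{ and }\ d\preceq b.$$
The relation $P\sqsubseteq Q$ means precisely that $\kappa(P,\iota(Q))=1$, so that
\begin{equation}\label{count}
\langle P,\iota(Q)\rangle=\sharp\{f:V(P)\to V(Q)\mid fP\sqsubseteq Q\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, (3) and (4)]
The group $Aut(P)$ acts freely, by composition, on the pictures from $P$ to any $Q$. So $P$ lies in the kernel when $\sharp Aut(P)=0$ in $k$.

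Let $x=\sum\lambda_PP$ be a nonzero linear combination of the other elements of $\X$. Fix a set $V$ whose cardinality is a degree occurring in $x$. Among the finitely many double quasi-posets on $V$ whose class occurs in $x$, choose $Q$ minimal for $\sqsubseteq$. If $\lambda_P\neq0$ and $fP\sqsubseteq Q$, then $fP=Q$ by minimality. Hence, by \eqref{count},
$$\langle x,\iota(Q)\rangle=\lambda_Q\,\sharp Aut(Q)\neq0.$$
As $\iota(Q)\in\X$, this proves (3).

In characteristic zero the kernel in (3) is zero. For hereditary $\X$, the pairing then defines an injective graded Hopf morphism from $\h_\X$ to its graded dual, which is bijective since each degree is finite-dimensional. Finally, $pos$ maps onto $\h_\dpos$, where $\langle-,-\rangle$ is non-degenerate. The formula in (2) thus shows that the kernel of $\langle-,-\rangle_<$ is $Ker(pos)$.
\end{proof}

\section{Internal products and blow ups}\label{int}

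We now derive Propositions 15, 26, 29 and 30 of \cite{FMP}. The point is that each pairing is a linear form applied to an internal product, so that the statements about pairings follow from those about products.

Put $\zeta_<(a,b)=\zeta(a^\circ,b^\circ)$. For $P=(a,b)$ and $Q=(c,d)$, the internal products are
$$P\unlhd Q=\sum_{f:V(Q)\to V(P)}\zeta(a,fd)\,(fc,b),\qquad
P\lhd Q=\sum_{f:V(Q)\to V(P)}\zeta_<(a,fd)\,(fc,b).$$
The nonzero terms are those for which $f^{-1}$ is a semi-picture, respectively a semi-prepicture, in the terminology of \cite{FMP}. Being invariant under transport, $\zeta$ and $\zeta_<$ define linear forms on $\h_\dqp$, and the definitions of $\kappa$ and $\kappa_<$ give
\begin{equation}\label{trace}
\langle x,y\rangle=\zeta(x\unlhd y),\qquad \langle x,y\rangle_<=\zeta_<(x\lhd y).
\end{equation}

\begin{prop}
The products $\unlhd$ and $\lhd$ are associative, and
$$\langle x\unlhd y,z\rangle=\langle x,y\unlhd z\rangle,\qquad \langle x\lhd y,z\rangle_<=\langle x,y\lhd z\rangle_<.$$
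\end{prop}

\begin{proof}
Let $P_i=(a_i,b_i)$ for $i=1,2,3$. Then
\begin{align*}
(P_1\unlhd P_2)\unlhd P_3&=\sum_{f,g}\zeta(a_1,fb_2)\,\zeta(fa_2,gb_3)\,(ga_3,b_1),\\
P_1\unlhd(P_2\unlhd P_3)&=\sum_{f,h}\zeta(a_1,fb_2)\,\zeta(a_2,hb_3)\,(fha_3,b_1),
\end{align*}
and the substitution $g=fh$ identifies the two sums. The same computation holds with $\zeta_<$. The other two identities follow from associativity and \eqref{trace}.
\end{proof}

\begin{defi}
A blow up of a preorder $a$ is obtained by choosing a total preorder on each class of $\sim_a$, the relations between distinct classes being kept. We write $B(a)$ for the set of blow ups of $a$, and $\Upsilon(a,b)=\sum_{a'\in B(a)}(a',b)$.
\end{defi}

In \cite{FMP} the classes are refined one at a time, which produces the same set $B(a)$.

\begin{lemma}\label{blow}
If $d$ is total, then $\sum_{a'\in B(a)}\zeta(a',d)=\zeta_<(a,d)$.
\end{lemma}

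\begin{proof}
The condition $a'\preceq d$ forces $a'$ to agree with $d$ on each class of $\sim_a$. As $d$ is total, exactly one blow up does so. For this blow up, $a'\preceq d$ holds if and only if $i<_a j$ implies $i<_d j$.
\end{proof}

\begin{prop}
The map $\Upsilon$ is an isomorphism of Hopf algebras from $(\h_\dqp,m,\Delta_<)$ to $(\h_\dqp,m,\Delta)$. For $x,y\in\h_\sqp$,
$$\Upsilon(x)\unlhd\Upsilon(y)=\Upsilon(x\lhd y),\qquad \langle\Upsilon(x),\Upsilon(y)\rangle=\langle x,y\rangle_<.$$
\end{prop}

\begin{proof}
The map $\Upsilon-Id$ increases the number of classes of the first preorder, so it is nilpotent in each degree and $\Upsilon$ is bijective. The classes of the first preorder of $PQ$ are those of $P$ and those of $Q$, so $\Upsilon$ is multiplicative.

Let $a$ be a preorder on $S\sqcup T$. The set $T$ is open for $a'\in B(a)$ if and only if it is preopen for $a$ and, in each class $C$ of $\sim_a$, the set $C\cap S$ lies strictly below $C\cap T$ for $a'$. A total preorder on $C$ with this property amounts to one on $C\cap S$ and one on $C\cap T$. Thus, when $T$ is preopen, restriction identifies these $a'$ with $B(a_{|S})\times B(a_{|T})$. This proves $\Delta\circ\Upsilon=(\Upsilon\otimes\Upsilon)\circ\Delta_<$.

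For special $P=(a,b)$ and $Q=(c,d)$, Lemma \ref{blow} gives
$$\Upsilon(P)\unlhd\Upsilon(Q)=\sum_f\zeta_<(a,fd)\sum_{c'\in B(c)}(fc',b)=\Upsilon(P\lhd Q).$$
The same lemma says that $\zeta\circ\Upsilon=\zeta_<$ on $\h_\sqp$, which contains $P\lhd Q$. Applying $\zeta$ to the last display and using \eqref{trace}, we obtain $\langle\Upsilon(P),\Upsilon(Q)\rangle=\langle P,Q\rangle_<$.
\end{proof}

\end{document}
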